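\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}

\title[A cross-intersection theorem with measures]
{A second moment proof of \\ a cross-intersection theorem with measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Suda, Tanaka, and Tokushige on cross-intersecting families under two different product measures, including the description of the optimal pairs.
The two families are treated one at a time, by a single second moment computation which compares the measure of an upward closed family with its cardinality.
No semidefinite programming, induction, or isoperimetric inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} has a counterpart in which subsets are weighted by a product measure instead of being counted.
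Write $[n]:=\{1,\dots,n\}$ and $\Omega:=2^{[n]}$.
A \emph{probability vector} $\bm{p}=(p^{(1)},\dots,p^{(n)})\in(0,1)^n$ determines the \emph{product measure}
\begin{equation*}
	\mu_{\bm{p}}(U):=\sum_{x\in U}\prod_{\ell\in x}p^{(\ell)}\prod_{k\in[n]\backslash x}(1-p^{(k)}) \qquad (U\subset\Omega).
\end{equation*}
We are concerned with probability vectors such that
\begin{equation}\label{cond}
	p^{(1)}=\max\{p^{(\ell)}:\ell\in[n]\}, \qquad p^{(\ell)}\leqslant 1/2 \quad (\ell\geqslant 2).
\end{equation}
Here $p^{(1)}$ may exceed $1/2$.
The family $U^{(\ell)}:=\{x\in\Omega:\ell\in x\}$ is called a \emph{star}, and has measure $p^{(\ell)}$.
Fishburn, Frankl, Freed, Lagarias, and Odlyzko \cite{FFFLO} showed that, under \eqref{cond}, no intersecting family has larger measure than $U^{(1)}$.

Two families $U_1,U_2\subset\Omega$ are \emph{cross-intersecting} if every member of $U_1$ meets every member of $U_2$.
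The purpose of this paper is to give a simple proof of the following extension to such pairs:

\begin{thm}[Suda, Tanaka, and Tokushige \cite{STT}]\label{main}
Let $\bm{p}_1,\bm{p}_2$ be probability vectors, each satisfying \eqref{cond}.
Put $\mu_i:=\mu_{\bm{p}_i}$ and $p_i:=p_i^{(1)}$ for $i=1,2$, and let
\begin{equation*}
	w:=\bigl\{\ell\in[n]:p_1^{(\ell)}=p_1,\ p_2^{(\ell)}=p_2\bigr\}.
\end{equation*}
Then every cross-intersecting pair $U_1,U_2\subset\Omega$ satisfies
\begin{equation}\label{bound}
	\mu_1(U_1)\mu_2(U_2)\leqslant p_1p_2.
\end{equation}
Apart from the case where both $p_1=p_2=1/2$ and $|w|\geqslant 3$, the pairs attaining this bound are exactly $U_1=U_2=U^{(\ell)}$ with $\ell\in w$.
\end{thm}

The proof in \cite{STT} constructs a one-parameter family of feasible solutions to the dual of a semidefinite program.
The optimal pairs are then found through complementary slackness and a case analysis of Boolean functions of degree at most two, and a separate reduction handles an entry above $1/2$.
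Two other approaches appeared recently.
Wu and Feng \cite{WF} treated vectors in $(0,1/2]^n$, assuming only that $p_1^{(\ell)}p_2^{(\ell)}$ is largest at $\ell=1$.
They combine the Margulis--Russo formula and the Efron--Stein inequality with an induction, whose step is a delicate inequality in several real variables.
Chang, Liu, and Liu \cite{CLL1,CLL2} treated any number of families, for constant probability vectors.
For unequal vectors they use a three-branch comparison of measures, derived from a bound on upper shadows, followed by an analytic product inequality.
These results go beyond Theorem~\ref{main} in directions which we do not pursue.

Our proof is based on the continuous, strictly increasing function
\begin{equation*}
	\varphi(u):=\begin{cases} 2u & \text{if } 0<u\leqslant 1/2, \\[1mm] \dfrac{1}{2(1-u)} & \text{if } 1/2\leqslant u<1, \end{cases}
\end{equation*}
which satisfies $\varphi(u)\varphi(1-u)=1$.
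We show that an upward closed family $U$ of density $u=|U|/2^n$ has measure at most $p^{(1)}\varphi(u)$.
The densities of two cross-intersecting families add up to at most $1$, so \eqref{bound} follows at once.
In particular, the two probability vectors never enter the same estimate.

Several of the ideas are borrowed.
The plan of comparing the given measures with ones for which an additive bound is obvious is that of \cite{CLL1,CLL2}; see also Ellis, Keller, and Lifshitz \cite{EKL}.
The function $F$ below comes from the one-sided noise operator (see Lifshitz \cite{Lifshitz}), whose second moment was used to compare two biased measures by Keevash, Lifshitz, Long, and Minzer \cite[Section III.3]{KLLM}.
The level-one bound \eqref{level one} is that of Fu, Wei, and Yeung \cite{FWY}; see \cite[Section 8.3.3]{YT} for its use in estimating noise stability.
For $p^{(1)}<1/2$, the half $u\leqslant 1/2$ of our comparison also follows from \cite[Lemma 2.6]{EKL}.
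The half $u\geqslant 1/2$ is equivalent to \eqref{bound} with one of the measures uniform, and our computation for it corresponds to a dual solution of \cite{STT} in that special case.
What we add is that the two halves have one short proof, which also identifies the case of equality, and that together they yield all of Theorem~\ref{main}.
None of the cited results is assumed.

The comparison is proved in Section~\ref{sec: comparison}, and Theorem~\ref{main} is deduced in Section~\ref{sec: proof}.

\section{A comparison inequality for a single family}\label{sec: comparison}

Following \cite{STT}, we refer to a family $U\subset\Omega$ which is closed under taking supersets as a \emph{co-complex}.
Such a family \emph{depends on} $\ell\in[n]$ if $x\cup\{\ell\}\in U$ for some $x\not\in U$.
We first recall a standard fact.

\begin{lem}\label{monotone}
For a co-complex $U$, the measure $\mu_{\bm{p}}(U)$ is nondecreasing in each $p^{(\ell)}$, and is strictly increasing in $p^{(\ell)}$ if $U$ depends on $\ell$.
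\end{lem}

\begin{proof}
Split $\Omega$ into the pairs $\{x,x\cup\{\ell\}\}$ with $\ell\not\in x$.
The measure of a pair is positive and independent of $p^{(\ell)}$, and its larger member carries the fraction $p^{(\ell)}$ of it.
From each pair, $U$ contains both members, neither, or just the larger one.
The last possibility occurs for some pair exactly when $U$ depends on $\ell$.
\end{proof}

\begin{lem}\label{comparison}
Let $\bm{p}$ be a probability vector satisfying \eqref{cond}, and put $p:=p^{(1)}$.
Let $U$ be a co-complex with density $u:=|U|/2^n\in(0,1)$.
\begin{itemize}
\item[(i)] If $p<1/2$, then $\mu_{\bm{p}}(U)\leqslant p\,\varphi(u)$, with equality only if $U$ is a star.
\item[(ii)] If $p\geqslant 1/2$, then $\mu_{\bm{p}}(U)\leqslant 2pu\leqslant p\,\varphi(u)$.
If $p>1/2$ and $\mu_{\bm{p}}(U)=2pu$, then $U\subset U^{(1)}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{monotone}, it is enough to prove both assertions for $\bm{p}=(p,\dots,p)$.
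Set
\begin{equation*}
	v:=1-u, \qquad m:=\min\{u,v\}, \qquad r:=\frac{p}{1-p}, \qquad \theta:=\frac{1+r}{2},
\end{equation*}
so that $0<r<1$, $1/2<\theta<1$, and $r=2p\theta$.
We shall use Parseval's identity in the following form.
If $t_1,\dots,t_n$ are independent random variables with mean $0$ and variance $s$, then the monomials $t^z:=\prod_{\ell\in z}t_{\ell}$ $(z\in\Omega)$ are pairwise orthogonal, and hence
\begin{equation}\label{parseval}
	\E\biggl[\Bigl(\sum_{z\in\Omega}b_zt^z\Bigr)^{\!2}\biggr]=\sum_{z\in\Omega}s^{|z|}b_z^2 \qquad (b_z\in\mathbb{R}).
\end{equation}

Define a polynomial $f$ and its coefficients $a_z$ by
\begin{equation*}
	f(t):=\sum_{y\in\Omega\backslash U}\ \prod_{\ell\in y}\frac{1-t_{\ell}}{2}\prod_{k\in[n]\backslash y}\frac{1+t_k}{2}=\sum_{z\in\Omega}a_zt^z.
\end{equation*}
First, let $t$ be uniformly distributed on $\{-1,1\}^n$.
Then $f(t)$ is the indicator of the event $\{\ell:t_{\ell}=-1\}\not\in U$, which has probability $v$.
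Taking the mean, and using \eqref{parseval} with $s=1$, we get
\begin{equation}\label{weights}
	a_{\emptyset}=v, \qquad \sum_{z\neq\emptyset}a_z^2=v-v^2=m-m^2.
\end{equation}
If $f(t)\neq f(-t)$, then each of the values $0,1$ is taken at $t$ or at $-t$, so this event has probability at most $2m$.
Since $f(t)-f(-t)=2\sum_{|z|\text{ odd}}a_zt^z$, another application of \eqref{parseval} gives
\begin{equation}\label{level one}
	\sum_{|z|=1}a_z^2\leqslant\frac{1}{4}\,\E\bigl[(f(t)-f(-t))^2\bigr]\leqslant\frac{m}{2}.
\end{equation}

Next, we evaluate the same polynomial at a different random point.
Choose $x\in\Omega$ according to $\mu_{\bm{p}}$, and put $t_{\ell}=-1$ if $\ell\in x$, and $t_{\ell}=r$ otherwise.
These variables are independent, with mean $-p+(1-p)r=0$ and variance $p+(1-p)r^2=r$.
The value of $f$ at this point is
\begin{equation}\label{F}
	F(x):=\sum_{\substack{y\in\Omega\backslash U \\ y\supset x}}(1-\theta)^{|y\backslash x|}\,\theta^{n-|y|}.
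\end{equation}
As $U$ is a co-complex, $F$ vanishes on $U$.
Thus, with $c:=v+rm$, it follows from \eqref{parseval} (with $s=r$), \eqref{weights}, and \eqref{level one} that
\begin{equation}\label{moment}
\begin{split}
	c^2\mu_{\bm{p}}(U)\leqslant\E\bigl[(F-c)^2\bigr]
	&=r^2m^2+\sum_{z\neq\emptyset}r^{|z|}a_z^2 \\
	&\leqslant r^2m^2+r^2\sum_{z\neq\emptyset}a_z^2+(r-r^2)\sum_{|z|=1}a_z^2 \\
	&\leqslant r^2m+(r-r^2)\frac{m}{2}=r\theta m=2p\theta^2m.
\end{split}
\end{equation}
If $u<1/2$, then $m=u$ and $c=1-(1-r)u>\theta$, so that $\mu_{\bm{p}}(U)<2pu$.
If $u\geqslant 1/2$, then $m=v$ and $c=2\theta v$, so that $\mu_{\bm{p}}(U)\leqslant p/(2v)$.
This proves the inequality.

Suppose that equality holds.
Then $u\geqslant 1/2$, and the first inequality in \eqref{moment} is tight, which means that $F=c=2\theta v$ on $\Omega\backslash U$.
Take an inclusion-maximal $x\in\Omega\backslash U$, and let $d:=n-|x|$.
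By \eqref{F}, we have $F(x)=\theta^d$.
All subsets of $x$ lie outside $U$, and by the binomial theorem they already contribute $\theta^d$ to the sum $F(\emptyset)$.
Since $F(\emptyset)=F(x)$ and every term of that sum is positive, $\Omega\backslash U$ consists of just these subsets.
Hence $v=2^{-d}$, and $\theta^d=2\theta v$ becomes $(2\theta)^d=2\theta$.
Since $2\theta>1$, we have $d=1$, so $U$ is a star.

(ii) By Lemma~\ref{monotone}, it is enough to consider $\bm{p}=(p,1/2,\dots,1/2)$.
Then $\mu_{\bm{p}}(\{x\})$ equals $2p/2^n$ if $1\in x$, and $2(1-p)/2^n$ otherwise.
Summing over $x\in U$ gives $\mu_{\bm{p}}(U)\leqslant 2pu$, and this is strict if $p>1/2$ and $U\not\subset U^{(1)}$.
Finally, $2u\leqslant\varphi(u)$ because $4u(1-u)\leqslant 1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec: proof}

\subsection{Proof of the bound \eqref{bound}}

We may suppose that $U_1,U_2$ are nonempty, in which case neither has $\emptyset$ as a member.
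Adding to each family all supersets of its members keeps the pair cross-intersecting, so we may also suppose that both are co-complexes.
Let $u_i:=|U_i|/2^n\in(0,1)$.
No set meets its complement, and so
\begin{equation}\label{dual}
	U_2\subset\{x\in\Omega:[n]\backslash x\not\in U_1\}.
\end{equation}
Thus $u_2\leqslant 1-u_1$, and Lemma~\ref{comparison} gives
\begin{equation}\label{chain}
	\mu_1(U_1)\mu_2(U_2)\leqslant p_1p_2\,\varphi(u_1)\varphi(u_2)\leqslant p_1p_2\,\varphi(u_1)\varphi(1-u_1)=p_1p_2.
\end{equation}

\subsection{The optimal pairs}

The pairs $U_1=U_2=U^{(\ell)}$ with $\ell\in w$ clearly attain the bound.
Conversely, let $U_1,U_2$ attain it.
They are co-complexes, since otherwise adding supersets would produce a pair violating \eqref{bound}.
Equality in \eqref{chain} gives $\mu_i(U_i)=p_i\,\varphi(u_i)$ for $i=1,2$, and $u_1+u_2=1$, so \eqref{dual} is an equality.
Consequently, if one of the families is a star $U^{(\ell)}$, then the other is the same star, and $p_1^{(\ell)}p_2^{(\ell)}=p_1p_2$ forces $\ell\in w$.
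It therefore suffices to show that one of the families is a star.
By symmetry, let $p_1\geqslant p_2$.

\subsubsection{The case when $p_2<1/2$}

Here $U_2$ is a star by Lemma~\ref{comparison}\,(i).

\subsubsection{The case when $p_2\geqslant 1/2$}

Lemma~\ref{comparison}\,(ii) applies to both families, and gives $p_1p_2\leqslant 4p_1p_2u_1u_2$.
As $u_1+u_2=1$, we have $u_1=u_2=1/2$, and hence $\mu_i(U_i)=p_i=2p_iu_i$ for $i=1,2$.
If $p_1>1/2$, then $U_1\subset U^{(1)}$ by the same lemma, and $U_1=U^{(1)}$ because both have density $1/2$.

There remains $p_1=p_2=1/2$.
Now $\mu_i(U_i)=u_i$, that is, raising all entries of $\bm{p}_i$ to $1/2$ leaves the measure of $U_i$ unchanged.
By Lemma~\ref{monotone}, we have $p_i^{(\ell)}=1/2$ whenever $U_i$ depends on $\ell$.
Since \eqref{dual} is an equality, $U_1$ and $U_2$ depend on the same elements, all of which must then lie in $w$.
Thus $U_1=\{x\in\Omega:x\cap w\in K\}$, where $K$ is a co-complex in $2^w$ with $2^{|w|-1}$ members.
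The case $|w|\geqslant 3$ is excluded in the theorem, and $1\in w$.
If $|w|=1$ then $K=\{w\}$, and if $|w|=2$ then $K=\{\{\ell\},w\}$ for some $\ell\in w$.
Either way $U_1$ is a star, and Theorem~\ref{main} follows. \qed

\end{document}
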